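\documentclass[12pt]{amsart}
\usepackage{amssymb, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gotg}{\mathfrak{g}}
\newcommand{\gotl}{\mathfrak{l}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\gotM}{\mathfrak{M}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\sgn}{sgn}

\title[Odd homology in Steinberg varieties]{Odd homology in Steinberg varieties of nilpotent slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
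We show that the Steinberg variety of a Slodowy slice in $\mathfrak{gl}_n$ has Borel-Moore homology in odd degrees, whenever the nilpotent element has three Jordan blocks of size at least $2$. For elements with at most three blocks, this condition is also necessary.

The proof upgrades the three-row Kostka-Foulkes polynomials to a description of the cohomology sheaves of intersection complexes. That description gives access to pointwise tensor products, and torus localization then covers any number of blocks.

We also find odd homology in Steinberg varieties of Nakajima quiver varieties, and determine the affine Grassmannians on which pointwise products of spherical intersection complexes are always semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Given a resolution $\widetilde{S}\to S$ of a symplectic singularity, its Steinberg variety is the fiber product $Z=\widetilde{S}\times_S\widetilde{S}$. It first appeared in Steinberg's work \cite{steinberg} on the Springer resolution. The Borel-Moore homology of $Z$ is an algebra under convolution, and it underlies the geometric constructions of representations of Weyl groups, Hecke algebras and Kac-Moody algebras \cite{CG,nak98}.

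Most varieties in this theory are \textit{even}, that is, have no rational Borel-Moore homology in odd degrees. This was proved for Springer fibers by De Concini-Lusztig-Procesi \cite{DLP}, for quiver varieties and their central fibers by Nakajima \cite{nak01}, and for fibers of arbitrary symplectic resolutions by Kaledin \cite{kaledin}. The original Steinberg variety is even, because the Bruhat decomposition paves it by affine spaces. Likewise, Ginzburg's theorem \cite{ginzburg} gives parity vanishing for the global extension groups between intersection complexes of Schubert varieties.

These results leave open whether $Z$ is even when $S$ is a Slodowy slice or a quiver variety. The Bruhat decomposition no longer gives a paving, and the methods that require smoothness do not apply to $Z$. We know of no answer in the literature, nor of a printed conjecture in either direction.

In this note we answer the question in the negative. We show (Theorem \ref{main-thm}) that for a nilpotent matrix of Jordan type $\mu$, the Steinberg variety of its slice is not even as soon as $\mu_3\geq2$. Thus, evenness fails for all but $O(n^2)$ of the nilpotent classes in $\mathfrak{gl}_n$, and those varieties admit no affine paving. When $\mu$ has at most three parts, or no part equal to $1$, the condition $\mu_3\geq 2$ is the exact criterion.

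The homology of $Z$ is governed by pointwise tensor products of intersection complexes. Lusztig \cite{lus-green} identified the stalks of those complexes with Kostka-Foulkes polynomials. For partitions with three rows, each such polynomial is a string of consecutive powers of $q$. We observe that each term of the string comes from a constant sheaf on a smaller orbit closure (Proposition \ref{prop-sheaves}). This may be seen as a sheaf-theoretic form of Lascoux's atomic decomposition \cite{lascoux} in that case.

A constant sheaf on an orbit closure may have odd compactly supported cohomology, as is familiar from the minimal nilpotent orbit \cite{juteau}. Inside an intersection complex, such classes are cancelled by the higher cohomology sheaves. We exhibit pairs of complexes for whose product the cancellation fails (Proposition \ref{prop-odd}).

The same mechanism produces odd homology in other Lie types and for quiver varieties (Corollaries \ref{cor-types} and \ref{cor-quiver}). On the affine Grassmannian it leads to a complete classification: pointwise products of spherical intersection complexes are always semisimple precisely when all simple factors of the group have rank one (Corollary \ref{cor-gr}).

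Our classification for $\mathfrak{gl}_n$ is not complete. We do not decide the non-zero nilpotent elements of type $(a,b,1^k)$ with $k\geq2$, and it would be interesting to know whether their Steinberg varieties are all even.

\section{Nilpotent slices}

All varieties are complex, and all sheaves and cohomology groups have rational coefficients. Since $H^{BM}_i(X)$ is dual to $H^i_c(X)$, we work with compactly supported cohomology throughout. For a closed subset $Y$ of an ambient variety, $\Q_Y$ is the constant sheaf on $Y$, extended by zero.

\subsection{Partitions and their associated polynomials}

We write $\leq$ for the dominance order on partitions of $n$, and set $d(\lambda)=\sum_i(i-1)\lambda_i$. For $\nu\leq\lambda$, let $K_{\lambda,\nu}(q)$ be the Kostka-Foulkes polynomial. It will be convenient to renormalize it as
\[
P_{\lambda,\nu}(q)=q^{d(\nu)-d(\lambda)}K_{\lambda,\nu}(q^{-1})\;.
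\]

Partitions with at most three parts will be treated as weights of $GL_3$. We put
\[
\alpha=(1,-1,0),\quad \beta=(0,1,-1),\quad \theta=\alpha+\beta\;.
\]
For two such partitions of $n$, the relation $\nu\leq\lambda$ means that $\lambda-\nu=x\alpha+y\beta$ with integers $x,y\geq0$. In that case, $d(\nu)-d(\lambda)=x+y$. We also set
\[
m(\lambda)=\min(\lambda_1-\lambda_2,\;\lambda_2-\lambda_3)\;,
\]
so that $\lambda-i\theta$ is a partition for all $0\leq i\leq m(\lambda)$.

The following formula is well known. We include its short derivation.

\begin{lemma}\label{lem-kostka}
Let $\nu\leq\lambda$ have at most three parts, with $\lambda-\nu=x\alpha+y\beta$. Then,
\[
P_{\lambda,\nu}(q)=1+q+\ldots+q^{\min(x,\,y,\,m(\lambda))}\;.
\]
\end{lemma}

\begin{proof}
By \cite[III.6, Example 4]{macdonald},
\[
K_{\lambda,\nu}(q)=\sum_{w\in S_3}\sgn(w)\,\cP\big(w(\lambda+\rho)-(\nu+\rho)\big)\;,
\]
where $\rho=(2,1,0)$ and $\cP$ is the $q$-analogue of the Kostant partition function. Explicitly, $\cP(s\alpha+t\beta)=\sum_{j=\max(s,t)}^{s+t}q^j$ when $s,t\geq0$, and it vanishes otherwise.

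Write $p=\lambda_1-\lambda_2$ and $r=\lambda_2-\lambda_3$. Since $x,y\leq p+r$, the elements of length at least $2$ do not contribute. Hence,
\[
K_{\lambda,\nu}(q)=\cP(x\alpha+y\beta)-\cP((x-p-1)\alpha+y\beta)-\cP(x\alpha+(y-r-1)\beta)\;.
\]
As $\nu$ is a partition, we have $2x-y\leq p$ and $2y-x\leq r$.

If $x\leq p$ and $y\leq r$, only the first term survives and $\min(x,y)\leq m(\lambda)$. This gives the formula.

If $x>p$, the two inequalities give $p<x<y<r$. The third term vanishes, and the first two leave $\sum_{j=x+y-p}^{x+y}q^j$, as required. The case $y>r$ is symmetric.
\end{proof}

\subsection{Slices and Steinberg varieties}

Let $G$ be a connected reductive group with Lie algebra $\gotg$, nilpotent cone $\cN$ and flag variety $\cB$. Given $e\in\cN$, we complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$ and set
\[
S_e=(e+\gotg^f)\cap\cN,\qquad Z_e=Z_e(G)=\{(x,\gotb,\gotb')\in S_e\times\cB\times\cB\;:\;x\in\gotb\cap\gotb'\}\;.
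\]
The slice $S_e$ meets the nilpotent orbits transversally. It carries an action of $\mathbb{C}^\times$ that contracts it to $e$ and preserves its intersection with each orbit (see \cite[Section 3.7]{CG}).

For the rest of this section and the next one, $G=GL_n$. We write $\cO_\lambda$ for the orbit of Jordan type $\lambda$. We fix $e\in\cO_\mu$, and write $S_\mu$, $Z_\mu$ for $S_e$, $Z_e$. Let us put
\[
X_\lambda=\overline{\cO_\lambda}\cap S_\mu\;.
\]
This variety is empty unless $\lambda\geq\mu$. Otherwise, it is connected, of dimension $2(d(\mu)-d(\lambda))$. In particular, $X_\mu=\{e\}$.

We denote by $\IC_\lambda$ the intersection complex of $\overline{\cO_\lambda}$,  normalized to be the constant sheaf in degree $0$ on $\cO_\lambda$. The same symbol will be used for its restriction to $S_\mu$, which is the intersection complex of $X_\lambda$.

\begin{theorem}\cite{lus-green}\label{thm-stalk}
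The complex $\IC_\lambda$ has no cohomology sheaves in odd degrees. For $\nu\leq\lambda$ and $x\in\cO_\nu$, we have
\[
\sum_i\dim\cH^{2i}(\IC_\lambda)_x\;q^i=P_{\lambda,\nu}(q)\;.
\]
\end{theorem}

Let us say that a complex $\cF$ on $S_\mu$ is \textit{$c$-even}, if $H^i_c(S_\mu,\cF)=0$ for all odd $i$. This property is preserved by even shifts and by extensions.

\begin{lemma}\label{lem-compact}
For $\lambda\geq\mu$, the complex $\IC_\lambda$ is $c$-even, and
\[
\sum_i\dim H^{2i}_c(S_\mu,\IC_\lambda)\;q^i=q^{2(d(\mu)-d(\lambda))}P_{\lambda,\mu}(q^{-1})\;.
\]
\end{lemma}

\begin{proof}
The contracting action identifies the intersection cohomology of $X_\lambda$ with the stalk of $\IC_\lambda$ at $e$. Now apply Poincar\'e duality and Theorem \ref{thm-stalk}.
\end{proof}

Let $\pi:T^\ast\cB\to\cN$ be the Springer resolution. By \cite{BM},
\begin{equation}\label{eq-springer}
R\pi_\ast\Q\cong\bigoplus_\lambda\IC_\lambda[-2d(\lambda)]\otimes V_\lambda\;,
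\end{equation}
where $V_\lambda$ is the irreducible representation of the symmetric group attached to $\lambda$. Since $\pi$ is proper, base change and the K\"unneth formula give
\begin{equation}\label{eq-steinberg}
H^i_c(Z_\mu)\cong\bigoplus_{\lambda,\lambda'\geq\mu}H_c^{i-2d(\lambda)-2d(\lambda')}\left(S_\mu,\IC_\lambda\otimes\IC_{\lambda'}\right)\otimes V_\lambda\otimes V_{\lambda'}\;.
\end{equation}
Thus, $Z_\mu$ is even exactly when all products $\IC_\lambda\otimes\IC_{\lambda'}$ are $c$-even.

\section{Pointwise products}

In this section $\mu$ has at most three parts. The same then holds for every $\lambda\geq\mu$.

\subsection{Cohomology sheaves}

Theorem \ref{thm-stalk} records only the dimensions of stalks. For three-row partitions we can recover the sheaves themselves.

\begin{proposition}\label{prop-sheaves}
For $\lambda\geq\mu$, the cohomology sheaves of $\IC_\lambda$ on $S_\mu$ are given by
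\[
\cH^{2i}(\IC_\lambda)\cong\left\{\begin{array}{ll}\Q_{X_{\lambda-i\theta}} & 0\leq i\leq m(\lambda),\\ 0 & \mbox{otherwise.}\end{array}\right.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-kostka} and Theorem \ref{thm-stalk}, the stalks on both sides have the same dimension. So, we may assume that $\cH:=\cH^{2i}(\IC_\lambda)$ has one-dimensional stalks along the connected variety $Y=X_{\lambda-i\theta}$, and vanishes elsewhere.

For $GL_n$, the restriction map $H^\ast(\cB)\to H^\ast(\pi^{-1}(x))$ is surjective for every $x\in\cN$ \cite{spaltenstein,HS}. Hence, each $R^j\pi_\ast\Q$ is a quotient of a constant sheaf of finite rank. By \eqref{eq-springer}, so is $\cH$. Let $E$ be the fiber of that constant sheaf.

For $y\in Y$, the kernel $E_y$ of $E\to\cH_y$ is a hyperplane. A section with zero germ at $y$ vanishes near $y$. Therefore $E_y\subseteq E_{y'}$ for all $y'\in Y$ close to $y$, and equality holds by dimension. Since $Y$ is connected, $E_y$ does not depend on $y$. Any vector outside this hyperplane generates all stalks of $\cH$, and so defines an isomorphism $\Q_Y\cong\cH$.
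\end{proof}

\begin{lemma}\label{lem-three}
Suppose that $\mu_3\geq1$, and let $\nu=\mu+\theta$. Then, $H^3_c(X_\nu)\cong\Q$.
\end{lemma}

\begin{proof}
We have $m(\nu)\geq1$ and $\nu-\theta=\mu$. Proposition \ref{prop-sheaves} then gives a distinguished triangle
\[
\Q_{X_\nu}\to\IC_\nu\to\Q_{\{e\}}[-2]\to\;.
\]
By Lemmas \ref{lem-kostka} and \ref{lem-compact}, $H_c^\ast(S_\mu,\IC_\nu)$ lies in degrees $6$ and $8$. Thus, the connecting map $\Q=H^2_c(S_\mu,\Q_{\{e\}}[-2])\to H^3_c(X_\nu)$ is an isomorphism.
\end{proof}

\subsection{Products of intersection complexes}

We now choose two orbit closures that meet $S_\mu$ in varieties whose intersection is $X_{\mu+\theta}$. The point is that neither of their complexes can cancel the class found in Lemma \ref{lem-three}.

\begin{proposition}\label{prop-odd}
Let $\mu=(a,b,c)$ with $c\geq2$, and set
\[
\lambda=(a+1,\,b+1,\,c-2),\qquad\lambda'=(a+2,\,b-1,\,c-1)\;.
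\]
Then, $H^3_c(S_\mu,\IC_\lambda\otimes\IC_{\lambda'})\cong\Q$.
\end{proposition}

\begin{proof}
Write $\cF=\IC_\lambda\otimes\IC_{\lambda'}$. We have $\lambda=\mu+\alpha+2\beta$ and $\lambda'=\mu+2\alpha+\beta$. Hence, $X_\lambda\cap X_{\lambda'}=X_\nu$ for $\nu=\mu+\theta$, and $\cH^0(\cF)\cong\Q_{X_\nu}$.

Note that $m(\lambda)\geq1$ exactly when $a>b$, and that $m(\lambda')\geq1$ exactly when $b>c$. Also, $\lambda-\theta=\mu+\beta$ and $\lambda'-\theta=\mu+\alpha$ are both below $\nu$. By Proposition \ref{prop-sheaves},
\[
\cH^2(\cF)\cong\Q_{X_{\mu+\beta}}\oplus\Q_{X_{\mu+\alpha}}\;,
\]
where the first summand is omitted if $a=b$, and the second if $b=c$.

Suppose that $\kappa\in\{\mu+\alpha,\mu+\beta\}$ is a partition. Since $\kappa-\theta\not\geq\mu$, we have $\IC_\kappa\cong\Q_{X_\kappa}$ on $S_\mu$. By Lemma \ref{lem-compact}, its compactly supported cohomology lies in degree $4$. Therefore,
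\begin{equation}\label{eq-vanish}
H^0_c(S_\mu,\cH^2(\cF))=H^1_c(S_\mu,\cH^2(\cF))=0\;.
\end{equation}

Consider the spectral sequence $E_2^{i,j}=H^i_c(S_\mu,\cH^j(\cF))\Rightarrow H_c^{i+j}(S_\mu,\cF)$, whose odd rows vanish. By \eqref{eq-vanish}, the only term that can be non-zero in total degree $3$ is $E_2^{3,0}=H^3_c(X_\nu)$. It is one-dimensional by Lemma \ref{lem-three}. No differential leaves it. The only differential that could reach it starts at $E^{0,2}$, which vanishes by \eqref{eq-vanish}.
\end{proof}

\begin{proposition}\label{prop-even}
Suppose that $\mu$ has at most three parts and $\mu_3\leq1$. Then, $\IC_\lambda\otimes\IC_{\lambda'}$ is $c$-even, for all $\lambda,\lambda'\geq\mu$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of partitions $\kappa\geq\mu$ with $\kappa_3=\mu_3$. It is totally ordered, and $\mu\leq\kappa'\leq\kappa\in\Sigma$ implies $\kappa'\in\Sigma$. For $\kappa\in\Sigma$ we have $\kappa-\theta\not\geq\mu$. So, $\Q_{X_\kappa}\cong\IC_\kappa$, and this sheaf is $c$-even.

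We first claim that $\IC_\lambda\otimes\Q_{X_\kappa}$ is $c$-even, for all $\lambda\geq\mu$ and $\kappa\in\Sigma$. Its cohomology sheaves lie in even degrees, and the non-zero ones are of the form $\Q_{X_{\lambda-i\theta}\cap X_\kappa}$. Such an intersection is a closed union of strata of $X_\kappa$. Since $\Sigma$ is totally ordered, it equals $X_{\kappa'}$ for some $\kappa'\in\Sigma$. The claim follows by taking successive extensions.

This settles the cases in which $\lambda$ or $\lambda'$ belongs to $\Sigma$. In the remaining case, $\mu_3=1$ and $\lambda_3=\lambda'_3=0$. Then $\lambda,\lambda'$ are comparable, say $\lambda\leq\lambda'$.

By Proposition \ref{prop-sheaves}, $\IC_{\lambda'}$ has cohomology sheaves only in degrees $0$ and $2$. The first is $\Q_{X_{\lambda'}}$. The second is either zero, or $\Q_{X_\kappa}$ with $\kappa=\lambda'-\theta\in\Sigma$. As $X_\lambda\subseteq X_{\lambda'}$, we obtain a distinguished triangle
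\[
\IC_\lambda\to\IC_\lambda\otimes\IC_{\lambda'}\to\IC_\lambda\otimes\cH^2(\IC_{\lambda'})[-2]\to\;.
\]
Its outer terms are $c$-even, by Lemma \ref{lem-compact} and by the claim.
\end{proof}

\section{Localization}

For a variety $X$, we write $b_{\odd}(X)=\sum_i\dim H_c^{2i+1}(X)$.

\subsection{Levi subgroups}

We pass from three Jordan blocks to any number of them by the classical comparison between a space with a circle action and its fixed locus (see \cite[Chapter 3]{AP}).

\begin{lemma}\label{lem-levi}
Let $L$ be a Levi subgroup of a connected reductive group $G$, and let $W_L\subseteq W$ be their Weyl groups. For a nilpotent element $e$ of $\gotl=\mathrm{Lie}(L)$, we have
\[
b_{\odd}(Z_e(G))\geq[W:W_L]^2\;b_{\odd}(Z_e(L))\;.
\]
\end{lemma}

\begin{proof}
Choose the triple $(e,h,f)$ inside $\gotl$. Let $A\cong\mathbb{C}^\times$ be a central one-parameter subgroup of $L$ whose centralizer in $G$ is $L$. It fixes the triple, and hence acts on $Z_e(G)$.

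The fixed points of $A$ in $S_e$ form the slice at $e$ in the nilpotent cone of $\gotl$. The fixed locus $\cB^A$ has $[W:W_L]$ components, and $\gotb\mapsto\gotb\cap\gotl$ identifies each of them with the flag variety of $L$. Thus, $Z_e(G)^A$ is a disjoint union of $[W:W_L]^2$ copies of $Z_e(L)$.

The $A$-equivariant compactly supported cohomology of $Z_e(G)$ is a module over $\Q[u]$, with $\deg u=2$. It is the abutment of a spectral sequence that starts at $H_c^\ast(Z_e(G))\otimes\Q[u]$. So, the rank of its odd part is at most $b_{\odd}(Z_e(G))$. By the localization theorem, that rank equals $b_{\odd}(Z_e(G)^A)$.
\end{proof}

\subsection{Consequences for Steinberg varieties}

\begin{theorem}\label{main-thm}
Let $\mu$ be a partition of $n$, and let $Z_\mu$ be the Steinberg variety of the slice at a nilpotent matrix of Jordan type $\mu$.
\begin{enumerate}
\item If $\mu_3\geq2$, then $Z_\mu$ is not even. In particular, it has no paving by affine spaces.
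\item Suppose that $\mu$ has at most three parts, or no part equal to $1$. Then, $Z_\mu$ is even if and only if $\mu_3\leq1$.
\item For $\mu=(a,b,c)$ with $c\geq2$, we have
\[
\dim H^{BM}_{4d(\mu)-9}(Z_\mu)\geq2\,\dim V_{(a+1,\,b+1,\,c-2)}\cdot\dim V_{(a+2,\,b-1,\,c-1)}\;.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The partitions $\lambda\neq\lambda'$ of Proposition \ref{prop-odd} satisfy $d(\lambda)=d(\lambda')=d(\mu)-3$. So, each of the pairs $(\lambda,\lambda')$ and $(\lambda',\lambda)$ contributes a copy of $V_\lambda\otimes V_{\lambda'}$ to \eqref{eq-steinberg} in degree $4d(\mu)-9$. This proves (3).

For (1), let $\mu'$ consist of the first three parts of $\mu$, and $\mu''$ of the remaining ones. We may take $e$ in the Lie algebra of $L=GL_{|\mu'|}\times GL_{|\mu''|}$, so that $Z_e(L)=Z_{\mu'}\times Z_{\mu''}$. The first factor has odd cohomology by (3). The second has non-zero compactly supported cohomology in its top degree, which is even. Hence $b_{\odd}(Z_e(L))>0$, and Lemma \ref{lem-levi} applies.

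Finally, under either assumption of (2), the inequality $\mu_3\leq1$ forces $\mu$ to have at most three parts. Then $Z_\mu$ is even, by Proposition \ref{prop-even} and \eqref{eq-steinberg}.
\end{proof}

For example, $Z_{(2,2,2)}$ has dimension $12$, and $\dim H^{BM}_{15}(Z_{(2,2,2)})\geq100$.

\begin{remark}
For $n\geq6$, the complex $R\pi_\ast\Q\otimes R\pi_\ast\Q$ is not semisimple. Otherwise, as its stalks lie in even degrees, it would be a sum of even shifts of the complexes $\IC_\lambda$. By Lemma \ref{lem-compact}, every $Z_\mu$ would then be even.
\end{remark}

\begin{corollary}\label{cor-types}
Suppose that the Dynkin diagram of $G$ has a subdiagram of type $A_5$. Then, $Z_e(G)$ is not even for some nilpotent $e$. This applies to $E_6,E_7,E_8$, and to all classical types of rank at least $6$.
\end{corollary}

\begin{proof}
Take $e$ of Jordan type $(2,2,2)$ in the Levi subalgebra of type $A_5$. Now apply Theorem \ref{main-thm} and Lemma \ref{lem-levi}.
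\end{proof}

Next, let $\gotM(\mathbf{v},\mathbf{w})\to\gotM_0(\mathbf{w})$ be Nakajima's quiver varieties attached to a graph without loops \cite{nak98}. Here $\gotM_0(\mathbf{w})$ is the union of the affine quotients over all $\mathbf{v}$. The Steinberg varieties of this setting are
\[
Z(\mathbf{v},\mathbf{v}';\mathbf{w})=\gotM(\mathbf{v},\mathbf{w})\times_{\gotM_0(\mathbf{w})}\gotM(\mathbf{v}',\mathbf{w})\;.
\]

\begin{corollary}\label{cor-quiver}
Suppose that the graph has a full subgraph of type $A_3$. Let $\mathbf{v},\mathbf{v}',\mathbf{w}$ be supported on that subgraph, with values
\[
\mathbf{v}=(0,2,1),\quad\mathbf{v}'=(1,2,0),\quad\mathbf{w}=(0,3,0)\;.
\]
Then, $H_3^{BM}(Z(\mathbf{v},\mathbf{v}';\mathbf{w}))\neq0$.
\end{corollary}

\begin{proof}
Let $I$ and $J$ be the framing maps into and out of the space at the middle vertex. By \cite[Section 7]{nak94}, both $\gotM(\mathbf{v},\mathbf{w})$ and $\gotM(\mathbf{v}',\mathbf{w})$ are isomorphic to the cotangent bundle of the flag variety of $GL_3$, in such a way that $x=JI$ is the Springer map.

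Let $\ell$ and $r$ be the endomorphisms of the middle space given by the paths of length two through the left and the right vertex. We choose their signs so that the moment map equation reads $\ell+r=IJ$. By \cite[Theorem 1.3]{lus-quiver}, a point of $\gotM_0(\mathbf{w})$ is determined by the matrices $JuI$ and the traces of $u$, where $u$ runs over the words in $\ell$ and $r$.

On $\gotM(\mathbf{v},\mathbf{w})$ we have $\ell=0$ and $r=IJ$. So, $Jr^kI=x^{k+1}$, while $JuI=0$ for every word $u$ that involves $\ell$. On $\gotM(\mathbf{v}',\mathbf{w})$ the roles of $\ell$ and $r$ are exchanged. In both cases the traces of non-empty words vanish, as $x$ is nilpotent.

Thus, two points have the same image in $\gotM_0(\mathbf{w})$ exactly when they have the same $x$ and $x^2=0$. In other words,
\[
Z(\mathbf{v},\mathbf{v}';\mathbf{w})\cong\{(x,\gotb,\gotb')\in\overline{\cO_{(2,1)}}\times\cB\times\cB\;:\;x\in\gotb\cap\gotb'\}\;.
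\]
The constant sheaf on $\cN$ is the summand $\IC_{(3)}$ of \eqref{eq-springer}. Hence, $H^3_c(\overline{\cO_{(2,1)}})$ is a direct summand of $H^3_c(Z(\mathbf{v},\mathbf{v}';\mathbf{w}))$. It is non-zero by Lemma \ref{lem-three}, applied with $\mu=(1,1,1)$.
\end{proof}

Finally, we turn to the affine Grassmannian of a connected reductive group $G$. For a dominant coweight $\lambda$, we now write $\IC_\lambda$ for the intersection complex of the corresponding spherical Schubert variety, normalized as before. By \cite{lus-weights,kato}, its stalks lie in even degrees. Along the orbit of $\nu\leq\lambda$, their Poincar\'e polynomial is
\[
P_{\lambda,\nu}(q)=q^{\mathrm{ht}(\lambda-\nu)}m^\nu_\lambda(q^{-1})\;,
\]
where $m^\nu_\lambda$ is Lusztig's $q$-analogue of weight multiplicity.

\begin{corollary}\label{cor-gr}
All pointwise products $\IC_\lambda\otimes\IC_{\lambda'}$ on the affine Grassmannian of $G$ are semisimple, if and only if, every simple factor of $G$ has rank one.
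\end{corollary}

\begin{proof}
Suppose that all simple factors have rank one. Then $P_{\lambda,\nu}=1$ for all $\nu\leq\lambda$, so each $\IC_\lambda$ is the constant sheaf on its support. Moreover, a non-empty intersection of two spherical Schubert varieties is again such a variety. Hence, each product is zero or an intersection complex.

Otherwise, let $\alpha,\beta$ be simple coroots attached to adjacent vertices of the Dynkin diagram. Take a dominant $\mu$ far from all walls, and set $\lambda=\mu+\alpha+2\beta$, $\lambda'=\mu+2\alpha+\beta$.

For $\nu\leq\kappa$ between $\mu$ and $\mu+2\alpha+2\beta$, the polynomial $m^\nu_\kappa$ is the value of the $q$-Kostant partition function at $\kappa-\nu=x\alpha+y\beta$. The only coroot of height $2$ in the span of $\alpha,\beta$ is $\alpha+\beta$. Therefore, $P_{\kappa,\nu}=1$ when $xy=0$, and $P_{\kappa,\nu}\equiv1+q\pmod{q^2}$ when $x,y\geq1$.

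If $\IC_\lambda\otimes\IC_{\lambda'}$ were semisimple, there would be polynomials $c_\kappa(q)$ with non-negative coefficients, such that
\[
P_{\lambda,\nu}P_{\lambda',\nu}=\sum_{\nu\leq\kappa\leq\mu+\alpha+\beta}c_\kappa P_{\kappa,\nu}\;,
\]
for all dominant $\nu\leq\mu+\alpha+\beta$. Taking $\nu=\mu+\alpha+\beta$ gives $c_{\mu+\alpha+\beta}=1$. Taking $\nu=\mu+\alpha$ and $\nu=\mu+\beta$ gives $c_{\mu+\alpha}\equiv c_{\mu+\beta}\equiv q\pmod{q^2}$. For $\nu=\mu$, we then obtain
\[
c_\mu\equiv(1+q)^2-(1+q)-2q\equiv-q\pmod{q^2}\;,
\]
which is a contradiction.
\end{proof}

\end{document}
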